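\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Lp{\mathscr{L}_p}
\def\V{\mathscr{V}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Row-Hamiltonian Latin squares by halving and doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Latin square is \emph{row-Hamiltonian} if any two of its rows differ by a
permutation with only one cycle. Allsop and Wanless showed that, for each
prime $p>3$ congruent to $1$ or $3$ modulo $8$, some Latin square of order $p$
has exactly four row-Hamiltonian conjugates. From this they solved a problem
of Falconer on loop varieties. We give a short proof of both results. The
row-Hamiltonian property comes from a one-page elementary argument, which
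applies to any subset of $\Z_p$ closed under multiplication by $-2$. No
computer verification is needed.
\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{Latin square} of order $n$ is an $n\times n$ array on $n$ symbols with
no repetition in any row or column. It can be viewed as a set of $n^2$ triples
(row, column, symbol), called \emph{entries}. Reordering the three coordinates
gives its six \emph{conjugates}, and relabelling the rows, columns and symbols
independently gives its \emph{isotopes}. Distinct rows $i,i'$ of a Latin
square $L$ determine the \emph{row permutation}
$r_{i,i'}\colon L_{i,j}\mapsto L_{i',j}$. If each row permutation is an
$n$-cycle then $L$ is \emph{row-Hamiltonian}. We write $\nu(L)$ for the number
of conjugates of $L$ with this property. Our purpose is to give a simple proof
of the following theorem of Allsop and Wanless~\cite{AW}.

\begin{thm}\label{t:main}
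For every prime $p>3$ with $p\equiv1$ or $3\pmod 8$, there is a Latin square
$L$ of order $p$ with $\nu(L)=4$.
\end{thm}

The second theorem of~\cite{AW} concerns \emph{loops}, that is, quasigroups
with an identity element. A \emph{loop variety} is the class of loops
satisfying given identities in multiplication and the two divisions. It is a
\emph{Falconer variety} if it contains a non-trivial loop, contains no
non-trivial group, and contains all loops isotopic to its members.
Falconer~\cite{Fal} asked in 1970 whether such a variety exists.

\begin{thm}\label{t:falc}
For every prime $p>3$ with $p\equiv1$ or $3\pmod 8$, there is a Falconer
variety in which the least order of a non-trivial loop is $p$.
\end{thm}

Most of~\cite{AW} is spent showing that a square built from the quadratic
residues is row-Hamiltonian. We show that only one property of the residues is
needed for this. Let $p$ be any odd prime. Call a pair $(A,B)$ of subsets of
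$\Z_p$ \emph{admissible} if
\[
A\cup B=\Z_p,\qquad A\cap B=\{0\},\qquad -2A=A,\qquad -2B=B.
\]
For such a pair, define an array with rows and columns indexed by $\Z_p$ by
\begin{equation}\label{e:def}
L(A,B)_{i,j}=\begin{cases}
2j-i&\text{if }i-j\in A,\\
2i-j&\text{if }i-j\in B.
\end{cases}
\end{equation}
The two formulas agree when $i=j$.

\begin{thm}\label{t:gen}
If $(A,B)$ is admissible, then $L(A,B)$ is a Latin square, and both it and its
transpose are row-Hamiltonian.
\end{thm}

In \S\ref{s:bm} we fix terminology and compare our argument with the original
one. Theorems~\ref{t:gen} and~\ref{t:main} are proved in \S\ref{s:main}, and
Theorem~\ref{t:falc} is deduced in \S\ref{s:app}. We end with a question in
\S\ref{s:c}.

\section{Motivation and background}\label{s:bm}

Given two rows of a Latin square $L$ of order $n$, form a bipartite graph
whose vertices are the columns and the symbols, with an edge for each of the
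$2n$ entries in those rows. This graph is $2$-regular. Its components with
$2k$ edges correspond to the $k$-cycles of the row permutation, and we call
them \emph{row cycles of length $k$}. Thus $L$ is row-Hamiltonian exactly when
all these graphs are connected. In other words, its rows form a perfect
$1$-factorisation of $K_{n,n}$, which is the main reason for interest in such
squares~\cite{W99}.

Starting instead from two columns or two symbols, we obtain \emph{column
cycles} and \emph{symbol cycles}, and the notions \emph{column-Hamiltonian}
and \emph{symbol-Hamiltonian}. Each coordinate is placed first in two of the
six conjugates, so we have the following observation from~\cite{W99}.

\begin{lem}\label{l:nu}
If $L$ is row-Hamiltonian and column-Hamiltonian but not symbol-Hamiltonian,
then $\nu(L)=4$.
\end{lem}

Wanless~\cite{W99} found a square of order $11$ with $\nu=4$. The squares
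of~\cite{AW}, which come from the method of cyclotomic
orthomorphisms~\cite{W05}, were the first infinite family. The recent
paper~\cite{AW11} reports them as the only one known, and we know of no proof
of Theorem~\ref{t:main} other than the original.

That proof has two parts. The first uses a theorem of Beck~\cite{Beck} to turn
the row-Hamiltonian property into the non-singularity of a matrix over $\Z_2$.
The matrix is then reduced by three successive algorithms, whose analysis
takes a long chain of lemmas and a bound on the least quadratic non-residue.
We replace all of this by Lemma~\ref{l:key}. Its first step, an induction on
the length of a gap, has a precursor in the second algorithm of~\cite{AW},
which treats runs of residues or non-residues in order of length.

The second part of the original proof finds a symbol cycle of length $3$,
using the Weil bound for $p\geq1697$ and a computer for smaller $p$. Here we
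keep the configuration and the character sum method of~\cite{AW}. A more
symmetric form of the configuration lowers the threshold to $100$ and handles
all pairs of symbols at once. The two special squares of order $19$ and the
identities in \S\ref{s:app} are also from~\cite{AW}. We verify everything that
we use about them. The only results we quote are two standard facts on
character sums, stated in Theorem~\ref{t:sums}.

\section{Row-Hamiltonian Latin squares}\label{s:main}

Let $p$ be an odd prime and let $(A,B)$ be admissible. Put $g(x)=-2x$ for
$x\in A$ and $g(x)=x$ for $x\in B$. Then $g$ is a permutation of $\Z_p$ and
$L(A,B)_{i,j}=i+g(i-j)$, so no row repeats a symbol. From \eqref{e:def} we
also have
\begin{equation}\label{e:transpose}
L(A,B)^T=L(-B,-A).
\end{equation}
The pair $(-B,-A)$ is admissible, so no column repeats a symbol either. Hence
$L(A,B)$ is a Latin square. Moreover, for $d\ne0$, applying $x\mapsto dx+k$ to
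all three coordinates carries $L(A,B)$ to $L(dA,dB)$, and $(dA,dB)$ is again
admissible.

\subsection{Proving that $L(A,B)$ is row-Hamiltonian}

We will show that a function which is constant on each row cycle through rows
$0$ and $1$ must be constant. This amounts to the next lemma. In it we regard
$A$ as a set of integers with period $p$. Note that $0\in A$, and that an
integer $x$ lies in $A$ if and only if $-2x$ does.

\begin{lem}\label{l:key}
Suppose that $u,w\colon\Z\to\R$ have period $p$ and satisfy
\begin{align}
w(x)&=u(1-2x),& w(x+1)&=u(-2x)&&\text{for }x\in A,\label{e:A}\\
w(x)&=u(x+1),& w(x+1)&=u(x)&&\text{for }x\notin A.\label{e:B}
\end{align}
Then $u$ and $w$ are constant and equal.
\end{lem}

\begin{proof}
A \emph{gap} is an open real interval $(a,b)$ between consecutive elements of
$A$. Gaps have length at most $p$. By \eqref{e:B}, the two terms of the pair
$(u(x),w(x))$ are swapped each time $x$ increases by $1$ on the way from $a+1$
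to $b$.

\medskip\noindent\emph{Step 1: halving.}
We claim that every gap $(a,b)$ satisfies
\begin{equation}\label{e:ends}
u(a+1)=u(b)\quad\text{and}\quad w(a+1)=w(b).
\end{equation}
We use induction on $b-a$. If $b-a$ is odd then the number of swaps is even,
and the claim holds. Otherwise, after translating by $p$ if necessary, we may
write $a=-2b'$ and $b=-2a'$ with $a',b'\in A$. The interval $(a',b')$ is a
gap, because multiplication by $-2$ maps it onto $(a,b)$. It is half as long,
so \eqref{e:A} and induction give
\[
u(a+1)=w(b')=w(a'+1)=u(b).
\]
The number of swaps is now odd, so $w(b)=u(a+1)$ and $w(a+1)=u(b)$. Thus all
four values in \eqref{e:ends} equal $w(b')$, which proves the claim.

Define step functions $U,W$ on $\R\setminus A$, with period $p$, by setting
$U=u(b)$ and $W=w(b)$ on each gap $(a,b)$. We have just seen that $w(b)=w(b')$
in the even case. That is,
\begin{equation}\label{e:double}
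\text{if $G$ and $-2G$ are both gaps, then $W$ has the same value on them.}
\end{equation}
Also, by \eqref{e:ends}, the two equations in \eqref{e:A} say that
\begin{equation}\label{e:near}
W(t)=U(-2t)\qquad\text{whenever $a\in A$ and }0<|t-a|<\tfrac12.
\end{equation}

\medskip\noindent\emph{Step 2: a function without jumps.}
As $p$ is odd, a real number $t$ satisfies $-2t\in A$ if and only if $t$ lies
in $D=A\cup(A+p/2)$. For $t\notin D$ put
\[
F(t)=W(t)+W(t+p/2)-U(-2t).
\]
This function has period $p/2$ and is constant between consecutive points of
$D$. Let $a\in A$. Since $a+p/2$ is midway between two integers,
\eqref{e:near} shows that $F(t)=W(a+p/2)$ for $0<|t-a|<\frac12$. So $F$ does
not jump at any point of $A$. By periodicity it does not jump at any point of
$A+p/2$ either. Hence $F$ is a constant $c$, and $W=c$ at every point of
$A+p/2$.

\medskip\noindent\emph{Step 3: doubling.}
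Suppose that $W\neq c$ on some gap, and let $G$ be a longest such gap. By
Step~2, $G$ contains no point of $D$. So $-2G$ contains no point of $A$, while
its endpoints lie in $A$. Thus $-2G$ is a longer gap, and $W\ne c$ on it by
\eqref{e:double}. This contradiction shows that $W=c$ everywhere. As $F=c$, we
also get $U=c$. Hence $u(b)=w(b)=c$ for all $b\in A$, and \eqref{e:B} extends
this to all integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
By \eqref{e:transpose}, it is enough to show that every $L(A,B)$ is
row-Hamiltonian. An affine map takes any two given rows to rows $0$ and $1$ of
another square of the same form, so we need only consider those rows. Their
entries are
\[
(0,\,-x,\,g(x))\quad\text{and}\quad(1,\,1-x,\,g(x)+1)\qquad(x\in\Z_p).
\]
Let $K$ be a component of the graph of these two rows. Let $u(x)$ be $1$ if
symbol $x$ is in $K$, and $0$ otherwise. Let $w(x)$ be $1$ if column $1-x$ is
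in $K$, and $0$ otherwise. The entries above give $w(x+1)=u(g(x))$ and
$w(x)=u(g(x)+1)$, which are \eqref{e:A} and \eqref{e:B}. By Lemma~\ref{l:key},
$K$ is the whole graph.
\end{proof}

\subsection{Proving that $\nu(\Lp)=4$}

We next describe the configuration that yields a short symbol cycle.

\begin{lem}\label{l:three}
Let $m,e\in\Z_p$ with $e\ne0$. Suppose that $m$ and $m\pm e$ lie in one of
$A,B$, and that $m\pm2e$ lie in the other. Then any two symbols of $L(A,B)$
with difference $2e$ have a symbol cycle of length $3$.
\end{lem}

\begin{proof}
Transposition preserves the lengths of symbol cycles. So, using
\eqref{e:transpose} and replacing $m$ by $-m$ if necessary, we may assume that
$m,m\pm e\in A$ and $m\pm2e\in B$. By translation we may assume that the
symbols are $\pm e$. Now $L(A,B)$ contains the entries
\[
\begin{array}{c|ccc}
 &m-e&m&m+e\\\hline
2m-e&-e&e&\cdot\\
2m+e&\cdot&-e&e\\
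m/2&e&\cdot&-e
\end{array}
\]
Indeed, the row index minus the column index is $m$ or $m\pm e$ for the first
four entries, and is $-(m\pm2e)/2\in B$ for the last two. The three columns
are distinct, so these entries form the required cycle.
\end{proof}

From now on let $p\equiv1$ or $3\pmod8$. Let $\chi$ be the quadratic character
of $\Z_p$, with $\chi(0)=0$. Then $\chi(-2)=1$, so the sets
\[
A=\{x:\chi(-x)\ne1\},\qquad B=\{x:\chi(-x)\ne-1\}
\]
form an admissible pair. Multiplication by a non-zero element either fixes or
interchanges $A$ and $B$. We put $\Lp=L(A,B)$, which is the square of the same
name in~\cite{AW}. We need the following facts
\cite[Theorems 5.48 and 5.41]{LN}, the second of which is Hasse's bound.

\begin{thm}\label{t:sums}
Let $h\in\Z_p[t]$ have leading coefficient $\alpha$ and no repeated root, and
let $S=\sum_{t\in\Z_p}\chi(h(t))$. If $h$ is quadratic then $S=-\chi(\alpha)$.
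If $h$ is cubic then $|S|\leq2\sqrt p$.
\end{thm}

\begin{lem}\label{l:sym}
If $p\notin\{3,19\}$, then every two symbols of $\Lp$ have a symbol cycle of
length $3$.
\end{lem}

\begin{proof}
It suffices to find one pair $(m,e)$ as in Lemma~\ref{l:three}, since every
non-zero multiple of it is another. For $p<100$ take $e=1$ and $m$ from the
table below. In each case $\chi(m\pm1)=\chi(m)=-\chi(m\pm2)$.
\[
\begin{array}{c|cccccccccc}
p&11&17&41&43&59&67&73&83&89&97\\\hline
m&4&6&9&10&4&12&14&14&17&14
\end{array}
\]
For $p>100$ consider
\[
Q(t)=\big(1+\chi(1+t)\big)\big(1+\chi(1-t)\big)
     \big(1-\chi(1+2t)\big)\big(1-\chi(1-2t)\big).
\]
If $Q(t)\ne0$ then $t\ne0$, and $(m,e)=(1,t)$ is a suitable pair. Expand the
product and sum over $t\in\Z_p$. The constant term contributes $p$ and the
linear terms contribute $0$. By Theorem~\ref{t:sums}, the six quadratic terms
contribute $-2\chi(-1)+2\chi(2)+2\chi(-2)=2$, and each of the four cubic terms
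contributes at least $-2\sqrt p$. Putting $y=t^2$, we see that the quartic
term contributes
\[
\sum_{y\in\Z_p}\big(1+\chi(y)\big)\chi\big((1-y)(1-4y)\big)\geq-1-2\sqrt p.
\]
Therefore $\sum_tQ(t)\geq p+1-10\sqrt p>0$.
\end{proof}

\subsection{Order 19}

All conjugates of $\mathscr{L}_{19}$ are row-Hamiltonian, so other squares are
needed for this order. We check the two given in~\cite{AW}.

\begin{lem}\label{l:19}
There are row-Hamiltonian Latin squares $M$ and $N$ of order $19$ such that
$\nu(M)=4$ and every two columns of $N$ have a column cycle of length $3$.
\end{lem}

\begin{proof}
Both squares are indexed by $\Z_{19}$ and obey the rule
$L_{i+1,j+1}=L_{i,j}+1$. So each is determined by row $0$, and is Latin
because row $0$ and column $0$ are permutations:
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|*{19}{r}}
x&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\\hline
M_{0,x}&0&3&9&4&13&17&10&2&18&15&7&14&8&11&6&1&5&16&12\\
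M_{x,0}&0&13&18&8&5&11&17&15&3&16&6&10&14&4&12&9&1&7&2\\\hline
N_{0,x}&0&3&7&1&12&15&18&2&9&8&16&14&4&17&11&5&10&13&6\\
N_{x,0}&0&7&15&13&9&16&4&11&3&6&18&1&14&12&10&8&17&5&2
\end{array}
\]
The map $x\mapsto7x$ is an automorphism of $M$, and each non-zero element of
$\Z_{19}$ is $\pm7^kd$ with $d\in\{1,2,4\}$. So it is enough to examine the
pairs $\{0,d\}$ of rows and of columns. The permutations
$r_{0,d}\colon M_{0,x}\mapsto M_{0,x-d}+d$ and
$c_{0,d}\colon M_{x,0}\mapsto M_{x-d,0}+d$ are the $19$-cycles
\begin{align*}
r_{0,1}&=(0,13,5,2,11,9,4,10,18,3,1,7,16,6,12,17,14,8,15),\\
r_{0,2}&=(0,18,12,7,1,13,11,16,3,14,17,6,10,15,4,5,8,9,2),\\
r_{0,4}&=(0,5,12,10,13,4,16,15,2,8,3,9,1,18,17,7,14,6,11),\\
c_{0,1}&=(0,3,16,4,15,18,14,11,6,17,12,5,9,13,1,10,7,2,8),\\
c_{0,2}&=(0,9,6,5,1,14,8,15,13,4,12,16,17,7,11,10,18,2,3),\\
c_{0,4}&=(0,13,5,4,1,18,11,17,3,9,14,7,8,6,2,16,15,12,10).
\end{align*}
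However, $M_{3,1}=M_{14,11}=M_{17,5}=0$ and $M_{3,11}=M_{14,5}=M_{17,1}=2$,
which is a symbol cycle of length $3$. Hence $\nu(M)=4$ by Lemma~\ref{l:nu}.

The map $x\mapsto4x$ is an automorphism of $N$, and each non-zero element is
$\pm4^k$. So for $N$ only the pair $\{0,1\}$ matters. Here
\[
r_{0,1}=(0,7,4,15,13,11,18,16,9,3,1,8,10,6,14,17,5,12,2),
\]
and $c_{0,1}$ contains the cycle $(10,13,16)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $p\ne19$ then $\Lp$ is row-Hamiltonian and column-Hamiltonian by
Theorem~\ref{t:gen}, but is not symbol-Hamiltonian by Lemma~\ref{l:sym}. So
$\nu(\Lp)=4$ by Lemma~\ref{l:nu}. If $p=19$, use $M$.
\end{proof}

\section{Falconer varieties}\label{s:app}

For completeness we include the deduction of Theorem~\ref{t:falc},
following~\cite{AW}. In a loop, the row and column permutations of the Cayley
table are $r_{x,y}(z)=y\cdot(x\backslash z)$ and $c_{x,y}(z)=(z/x)\cdot y$.
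Let $\ell=\operatorname{lcm}(1,2,\dots,p-1)$, and let $\V_p$ be the loop
variety defined by the identities
\[
r_{x,y}^{\,p}(z)=z,\qquad c_{x,y}^{\,\ell}(z)=z.
\]

\begin{proof}[Proof of Theorem~\ref{t:falc}]
An isotopy conjugates row permutations to row permutations, and column
permutations to column permutations. So $\V_p$ contains every loop isotopic to
one of its members. For a group in $\V_p$, taking $x=z=1$ gives
$y^p=y^\ell=1$ for all $y$. As $\gcd(p,\ell)=1$, the group is trivial. If a
loop in $\V_p$ has distinct elements $x,y$, then $r_{x,y}$ is a permutation of
order $p$, so the loop has at least $p$ elements.

It remains to find a member of order $p$. If $p=19$ take the square $N$ of
Lemma~\ref{l:19}. Otherwise take the conjugate of $\Lp$ in which columns and
symbols are interchanged. In either case the square is row-Hamiltonian, and
every two columns have a column cycle of length $3$, by Lemma~\ref{l:19} or by
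Theorem~\ref{t:gen} and Lemma~\ref{l:sym}. So all its row cycles have length
$p$ and all its column cycles are shorter than $p$. Every Latin square is
isotopic to the Cayley table of a loop, and here that loop lies in $\V_p$.
\end{proof}

\section{Conclusion and further research}\label{s:c}

Quadratic residues were needed only to choose an admissible pair containing
the pattern of Lemma~\ref{l:three}, and other choices are often available. If
$-2$ generates a subgroup of index $k$ in $\Z_p^*$, then Theorem~\ref{t:gen}
applies to $2^k$ admissible pairs, whatever the value of $p$ modulo $8$. For
example, when $p=31$ we may take
\[
A=\{0,5,9,10,11,13,18,20,21,22,26\}.
\]
Lemma~\ref{l:three} applies with $(m,e)=(10,1)$, so this square has $\nu=4$,
although $31\equiv7\pmod8$. For which primes does some admissible pair give
$\nu=4$? It is necessary that $-2$ is not a primitive root, since otherwise
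$L(A,B)$ is an isotope of the Cayley table of $\Z_p$.

\end{document}
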